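\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{example}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\cN}{\mathcal{N}}

\title{Compact quotients of flag domains:\\ The method of transversal slices}
\author{Claude}
\date{Autonomous unpublished manuscript}

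\begin{document}
\maketitle

\begin{abstract}
\noindent
A flag domain with compact isotropy groups always has compact quotients. For non-compact
isotropy only two series of examples and one isolated example are known, and a conjecture of
Kobayashi predicts that there are no others. We prove the conjecture for all measurable flag
domains of simple groups, apart from one family of orthogonal type. In particular, the domain of
positive lines in $\C^{p,q}$ covers a compact complex manifold exactly when $p=1$, or $p=2$ and
$q$ is even. The proof rests on an obstruction which applies to all semisimple symmetric spaces
as well: if a compact quotient exists, then the normal bundle of the base cycle has trivial
rational Pontryagin classes.
\end{abstract}

\section{Introduction}
Let $G_0$ be a connected, non-compact, simple linear Lie group, $K_0$ a maximal compact subgroup
and $Z=G/Q$ a flag manifold of the complexification $G$. An open $G_0$-orbit $D\ne Z$ is called a
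\emph{flag domain}. We consider \emph{measurable} flag domains, i.e., those of the form
$D=G_0/L_0$ where $L_0$ is the centralizer of a torus of $K_0$. These are the flag domains which
carry an invariant pseudo-K\"ahler metric. If $G_0$ and $K_0$ have the same rank, then every flag
domain is measurable (\cite{W}, \cite{FHW}). We first describe the problem and then state the
results.

\subsection{Compact quotients}
A \emph{compact quotient} of a homogeneous space $G_0/H$ is its quotient by a discrete subgroup
$\Gamma\subset G_0$ which acts properly and cocompactly. If $H$ is compact, any uniform lattice
will do, and such lattices exist (\cite{Bo}). For flag domains this produces the manifolds of
Griffiths and Schmid (\cite{GS}), on which automorphic cohomology is defined.

If $H$ is not compact, lattices do not act properly. The known existence results then come from
reductive subgroups of $G_0$ which act properly and cocompactly on $G_0/H$: one takes a uniform
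lattice in such a subgroup. \emph{Kobayashi's conjecture} states that, for $H$ reductive, such a
subgroup exists whenever $G_0/H$ has a compact quotient (see \cite{KY}).

\subsection{Statement of results}
Hayama, Huckleberry and Latif proved that a flag domain is pseudoconcave unless it fibers over a
Hermitian symmetric space (\cite{HHL}). Hence all measurable flag domains with non-compact isotropy
are pseudoconcave. Their proof moves the base cycle $C_0$, and the concavity can be read off from
the positivity of its normal bundle $N$ (\cite{HHS}). We show that this twisting of $N$ almost
always prevents $D$ from having a compact quotient.

Let $\varphi(n)$ be the number of integers $0<j\le n$ with $j\equiv 0,1,2,4 \pmod 8$.

\begin{theorem}\label{classification}
Let $D=G_0/L_0$ be a measurable flag domain with $L_0$ non-compact. If $D$ has a compact quotient,
then up to local isomorphism it is one of the following:
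\begin{enumerate}
\item[(1)] $SU(2,2n)/U(1,2n)$, $n\ge 1$;
\item[(2)] $SO_0(2,2n)/U(1,n)$, $n\ge 2$;
\item[(3)] $SO_0(2k+1,q)/\bigl(U(k_1)\times\dots\times U(k_r)\times SO_0(1,q)\bigr)$, where
$k=\sum k_i\ge 1$ and $q$ is divisible by $2^{\varphi(2k)}$.
\end{enumerate}
\end{theorem}

The domains (1) and (2), and the domain (3) with $(k,q)=(1,4)$, do have compact quotients: the
groups $Sp(1,n)$, $SO_0(1,2n)$ and $G_{2(2)}$ act transitively on them with compact isotropy
(\cite{Ku}, \cite{Ko1}, \cite{KY}). Thus Kobayashi's conjecture holds for every measurable flag
domain except possibly the other members of family (3). We do not decide those.

The best known test case is the generalized ball $D_{p,q}\subset\PP_{p+q-1}(\C)$ of positive lines
for a Hermitian form of signature $(p,q)$, $p,q\ge1$. These domains are the models for pseudo-K\"ahler
geometry of constant non-zero holomorphic sectional curvature. For them the answer is complete.

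\begin{corollary}\label{balls}
The domain $D_{p,q}$ is the universal cover of a compact complex manifold if and only if $p=1$, or
$p=2$ and $q$ is even.
\end{corollary}

Both statements come from the following obstruction. A sharper version, which also involves the
cohomology of $\Gamma$, is Theorem \ref{relative}.

\begin{theorem}\label{absolute}
Let $G_0/H$ be a measurable flag domain or a symmetric space. If it has a compact quotient, then the
rational Pontryagin classes of the normal bundle of $C_0=K_0/(K_0\cap H)$ vanish.
\end{theorem}

\section{Background on cycles}
Let $\fg_0=\fk_0\oplus\fs_0$ be the Cartan decomposition, $\theta$ the Cartan involution, and
$\Omega=G_0/K_0$ the Riemannian symmetric space, with base point $o$ and distance $d$. Let $H$ be a
closed $\theta$-stable subgroup with finitely many components and Lie algebra $\fh$. Put $D=G_0/H$,
with base point $z_0$.

A point $y=g.o$ of $\Omega$ defines the \emph{cycle} $C_y=gK_0.z_0$ in $D$. For a flag domain,
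$C_0:=C_o$ is the usual base cycle. A point $z=g.z_0$ of $D$ defines the totally geodesic submanifold
$\Omega_z=gH.o$ of $\Omega$. We have $z\in C_y$ if and only if $y\in\Omega_z$, and the incidence space is
\[
\fX=\{(z,y)\in D\times\Omega: z\in C_y\}=G_0/(K_0\cap H).
\]
Let $\fm$ be the orthogonal complement of $\fs_0\cap\fh$ in $\fs_0$ and let
$\cN=G_0\times_{K_0\cap H}\fm$ be the associated vector bundle on $\fX$. Its fiber at $(z,y)$ is the
normal space of $\Omega_z$ in $\Omega$ at $y$, and also the normal space of $C_y$ in $D$ at $z$. In
particular, its restriction to $C_0\times\{o\}$ is $N$.

\begin{definition}
The subgroup $H$ is \emph{iterated symmetric} if there is a chain of subalgebras
$\fg_0=\fh^0\supset\fh^1\supset\dots\supset\fh^r=\fh$, stable under $\theta$ and $Ad(H)$, such that
$\fh^i$ is the fixed algebra of an automorphism of $\fh^{i-1}$ of order at most two which commutes
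with $\theta$.
\end{definition}

\begin{lemma}\label{iterated}
The isotropy group $L_0$ of a measurable flag domain is connected and iterated symmetric.
\end{lemma}
\begin{proof}
The group $L_0$ is the centralizer of a torus $S\subset K_0$, and is therefore connected. The
elements of $S$ whose centralizer has Lie algebra $\fl_0$ form a dense open set. The elements whose
order is a power of two are dense. Choose $a\in S$ with both properties, of order $2^r$, and let
$\fh^i$ be the fixed algebra of $Ad(a^{2^{r-i}})$.
\end{proof}

\begin{example}
For $D_{p,q}=SU(p,q)/U(p-1,q)$ we have $C_0=\PP_{p-1}(\C)$ and $N=\mathcal{O}(1)^{\oplus q}$. If $h$
is the hyperplane class, then $p_1(N)=qh^2$ and $w_2(N)=qh \bmod 2$.
\end{example}

\section{Related results}
Two classical obstructions will be used below. For $H$ reductive and $G_0/H$ non-compact, there is no
compact quotient in either of the following cases:
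\begin{enumerate}
\item[(A)] $H$ and $G_0$ have the same real rank (\cite{Ko1});
\item[(B)] the center of $\fh$ contains a non-zero element of $\fs_0$ (\cite{BL}).
\end{enumerate}
Further obstructions come from the properness criterion of Benoist and Kobayashi (\cite{Be},
\cite{Ko2}), from invariant differential forms (\cite{KO}, \cite{Mo}, \cite{Th}), and from the
sharpness theorem of Kassel and Tholozan (\cite{KT}).

The work closest to ours is that of Kassel, Morita and Tholozan (\cite{KMT}). They show that a compact
quotient of a reductive homogeneous space forces the sphere bundle of $N$ to be fiber-homotopically
trivial. A suitable multiple of any vector bundle on $C_0$ has this property. Hence their condition is
satisfied by $D_{p,q}$ for every $p$, as soon as $q$ is sufficiently divisible. Theorem \ref{absolute}
is a rational condition and excludes these cases too. Both statements are predicted by the geometric
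fibration conjecture (\cite{Th}, \cite{KMT}), according to which a compact quotient should be fibered
by cycles.

Our slices are modelled on the Schubert slices of Huckleberry and Wolf (see \cite{FHW}). The point of
the present construction is that the slice through $z_0$ is invariant under $K_0\cap H$, so that the
slices form a bundle isomorphic to $\cN$. The passage from signatures to Pontryagin classes follows
Novikov's proof of their topological invariance (\cite{No}).

\section{Transversal slices}
In this section $H$ is iterated symmetric.

\subsection{Basic construction}
\begin{proposition}\label{slices}
For $b=(x,y)\in\fX$ there is a closed submanifold $\Sigma_b\subset D$ through $x$, depending smoothly
and $G_0$-equivariantly on $b$, with the following properties.
\begin{enumerate}
\item[(i)] The slice $\Sigma_b$ meets every cycle $C_{y'}$ in exactly one point $\sigma_b(y')$. The map
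$\sigma_b:\Omega\to\Sigma_b$ is a submersion with fibers $\Omega_z$, $z\in\Sigma_b$, and it depends
smoothly on $b$.
\item[(ii)] The bundle over $\fX$ with fibers $\Sigma_b$ is equivariantly diffeomorphic to $\cN$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $\Omega^i=\exp(\fs_0\cap\fh^i).o$ and let $\fm_i$ be the orthogonal complement of
$\fs_0\cap\fh^i$ in $\fs_0\cap\fh^{i-1}$. It is the common $(-1)$-eigenspace of two commuting
involutions, hence a Lie triple system. So $\exp(\fm_i).o$ is a complete totally geodesic submanifold
of the Hadamard manifold $\Omega^{i-1}$, and its normal exponential map is a diffeomorphism. This says that
\[
\fm_i\times\Omega^i\to\Omega^{i-1},\qquad (\xi_i,y')\mapsto\exp(\xi_i).y',
\]
is a diffeomorphism (Mostow's decomposition, \cite{Ms}). For $\xi=\xi_1+\dots+\xi_r$ in
$\fm=\bigoplus\fm_i$ put $\varepsilon(\xi)=\exp(\xi_1)\cdots\exp(\xi_r)$. By composition,
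\begin{equation}\label{foliation}
\fm\times\Omega_{z_0}\to\Omega,\qquad (\xi,y')\mapsto\varepsilon(\xi).y',
\end{equation}
is a diffeomorphism.

Let $\iota(\xi)=\varepsilon(\xi).z_0$. By \eqref{foliation}, $\Omega$ is the disjoint union of the
submanifolds $\Omega_{\iota(\xi)}$. Hence $\iota$ is injective and its image meets every cycle exactly
once. If $d\iota(v)=0$, then the differential of \eqref{foliation} sends $(v,0)$ to a vector tangent to
$\Omega_{\iota(\xi)}$, so $v=0$. If $\iota(\xi)$ stays in a compact subset of $D$, then
$\Omega_{\iota(\xi)}$ meets a fixed compact subset of $\Omega$, so $\xi$ stays bounded. Thus $\iota$
is a closed embedding. It is $(K_0\cap H)$-equivariant, and we may set $\Sigma_b=g.\iota(\fm)$ for
$b=g.(z_0,o)$.
\end{proof}

\subsection{Comparison of two slices}
From now on $\Gamma$ acts properly and cocompactly on $D$. It is finitely generated, so by Selberg's
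lemma we may assume that it is torsion free. It then acts freely on $D$ and on $\Omega$.

The bundle $\Gamma\backslash\fX\to\Gamma\backslash D$ has contractible fibers and therefore has a smooth
section. This is a $\Gamma$-equivariant map
\[
s:D\to\Omega\quad\text{with}\quad s(z)\in\Omega_z .
\]
For $R_0\ge0$ the set of triples $(z,y,z')$ with $d(s(z),y)\le R_0$ and $z'\in C_y$ is compact modulo
$\Gamma$. Hence there is a constant $R=R(R_0)$ such that
\begin{equation}\label{bound}
d(s(z),y)\le R_0\ \text{ and }\ z'\in C_y\quad\Longrightarrow\quad d(s(z),s(z'))\le R .
\end{equation}
For $b,b'\in\fX$ define $F_{b'b}=\sigma_{b'}\circ s:\Sigma_b\to\Sigma_{b'}$.

\begin{proposition}\label{comparison}
The composition $F_{bb'}F_{b'b}$ is homotopic to the identity of $\Sigma_b$, by a homotopy which
depends smoothly and $\Gamma$-equivariantly on $(b,b')$. The distance from $s(z)$ to $s(F_{b'b}(z))$, and
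the diameters of the $s$-images of the tracks of the homotopy, are bounded independently of $b$, $b'$
and $z$.
\end{proposition}
\begin{proof}
Let $z\in\Sigma_b$ and $z'=F_{b'b}(z)$. Since $z'\in C_{s(z)}$, we have $d(s(z),s(z'))\le R(0)$. Let
$y_u$, $0\le u\le1$, be the geodesic from $s(z)$ to $s(z')$. The path $\sigma_b(y_u)$ starts at $z$,
because $z\in\Sigma_b\cap C_{s(z)}$. It ends at $F_{bb'}(z')$. By \eqref{bound} with $R_0=R(0)$, its
$s$-image stays at bounded distance from $s(z)$.
\end{proof}

The map $s$ is proper, so these maps and homotopies are proper. Fixing $b$ and letting $b'$ run through
$C_0\times\{o\}$, we recover the stable form of the theorem of \cite{KMT} in our setting.

\begin{corollary}\label{spherical}
The bundle $N$ is stably fiber-homotopically trivial.
\end{corollary}

\subsection{Control over a Euclidean space}
To make use of the uniform bounds in Proposition \ref{comparison}, we transfer them from $\Omega$ to a
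vector space of the same dimension as the slices. For $b=(x,y)$ let
\[
\lambda_b:\Omega\to\cN_b
\]
be the map $\exp_y^{-1}$ followed by the orthogonal projection of $T_y\Omega$ onto the normal space of
$\Omega_x$. Since $\Omega$ has non-positive curvature, $\lambda_b$ is $1$-Lipschitz. It is a
submersion, and its zero set is $\Omega_x$. The first part of the next lemma is a form of the properness
criterion of \cite{Be} and \cite{Ko2}; compare also \cite{KMT}.

\begin{lemma}\label{control}
The map $\lambda_b\circ s:D\to\cN_b$ is proper, uniformly for $b$ in compact subsets of $\fX$. Its
restriction to $\Sigma_b$ vanishes only at $x$ and is a local diffeomorphism there.
\end{lemma}
\begin{proof}
Write $b=g.(z_0,o)$ with $g$ in a compact set, and suppose that $\lambda_b(s(z))$ is bounded. Write
$z=\gamma.z_1$ with $\gamma\in\Gamma$ and $z_1$ in a fixed compact set. Then $d(s(z),\gamma.y)$ is
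bounded, and so is $\lambda_b(\gamma.y)$. This means that $g^{-1}\gamma g=\exp(X)k$, with $k\in K_0$ and
$X\in\fs_0$ at bounded distance from some $X'\in\fs_0\cap\fh$. The map which sends an element of
$\fs_0$ to its $K_0$-conjugate in a closed Weyl chamber is $1$-Lipschitz. Therefore
\[
g^{-1}\gamma g=k_1\,a\,k_2\exp(X')\,k_3
\]
with $k_i\in K_0$ and $a$ in a compact set. Since $\exp(X')$ fixes $z_0$, the element $\gamma$ maps
$gk_3^{-1}.z_0$ to $gk_1ak_2.z_0$. Both points lie in a fixed compact subset of $D$. As $\Gamma$ acts
properly, only finitely many $\gamma$ occur, and $z$ stays in a compact set.

For $z\in\Sigma_b$ we have $\sigma_b(s(z))=z$. So $s|\Sigma_b$ is a section of the submersion
$\sigma_b$. It meets the fiber $\Omega_x=\lambda_b^{-1}(0)$ only at $s(x)$, and it does so transversally.
\end{proof}

\section{Characteristic classes of the normal bundle}
\subsection{Pontryagin classes}
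Let $M$ and $M'$ be manifolds without boundary, with proper smooth maps $c:M\to\R^m$ and
$c':M'\to\R^m$. A map $F:M\to M'$ is a \emph{bounded homotopy equivalence} if it has a homotopy inverse
$F'$ such that $c'F-c$ and $cF'-c'$ are bounded, and the tracks of the two homotopies have images of
uniformly bounded diameter in $\R^m$. We use the following standard result of bounded surgery theory
(\cite{FP}, \cite{Ra}; see \cite{PRW} for an analytic treatment).

\begin{theorem}\label{signature}
If $M$ and $M'$ are oriented and there is a bounded homotopy equivalence $M\to M'$ of degree one, then
the regular fibers of $c$ and of $c'$ have the same signature.
\end{theorem}

Put $\mathcal{P}=\Gamma\backslash(\fX\times\fX)$. Let $\cN_1$ and $\cN_2$ be the vector bundles on
$\mathcal{P}$ obtained from $\cN$ by the two projections.

\begin{theorem}\label{relative}
If $H$ is connected and iterated symmetric, then $\cN_1$ and $\cN_2$ have the same rational Pontryagin
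classes.
\end{theorem}
\begin{proof}
Let $Y$ be a closed connected oriented manifold with a smooth map to $\mathcal{P}$. Let $E$ and $E'$ be
the bundles over $Y$ whose fibers over the class of $(b,b')$ are $\Sigma_b$ and $\Sigma_{b'}$. By
Proposition \ref{slices} they are diffeomorphic to the pull-backs $V$ and $V'$ of $\cN_1$ and $\cN_2$.
These are orientable, since $H$ is connected. Choose a vector bundle $V^\perp$ with
$V\oplus V^\perp=Y\times\R^m$, and put
\[
M=E\times_YV^\perp,\qquad M'=E'\times_YV^\perp .
\]
Define $c$ on $M$ and $c'$ on $M'$ by one and the same formula,
\[
(z,v)\mapsto\lambda_b(s(z))+v\in\R^m ,
\]
where in both cases $b$ is the first member of the pair $(b,b')$. These maps are proper by Lemma
\ref{control}. Since $\lambda_b$ is $1$-Lipschitz, Proposition \ref{comparison} shows that
$F(z,v)=(F_{b'b}(z),v)$ is a bounded homotopy equivalence. It commutes with the projections to $Y$.

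By Lemma \ref{control}, $0$ is a regular value of $c$ and $c^{-1}(0)$ is a copy of $Y$. Orient $M$ so
that this copy has the given orientation, and orient $M'$ so that $F$ has degree one. Let $W$ be a regular
fiber of $c'$. The classes $[Y]$ and $[W]$ are Poincar\'e dual to the pull-backs of the generator of
$H^m_c(\R^m)$, and $c'F$ is properly homotopic to $c$. Hence $[W]=F_*[Y]$.

The normal bundle of $W$ in $M'$ is trivial, and $TM'$ is the pull-back of $TY\oplus V'\oplus V^\perp$.
Let $\mathbf{L}$ be the total Hirzebruch class and put $u=\mathbf{L}(\cN_2)\,\mathbf{L}(\cN_1)^{-1}$.
Theorem \ref{signature} and the signature theorem give
\begin{equation}\label{identity}
\mathrm{sign}(Y)=\mathrm{sign}(W)=\langle\, \mathbf{L}(TY)\,u,[Y]\,\rangle .
\end{equation}
Suppose that $u\neq1$, and let $u_j\in H^{4j}(\mathcal{P},\Q)$ be its first non-zero term of positive
degree. By Thom's theorem we can choose $Y$ of dimension $4j$ with $\langle u_j,[Y]\rangle\ne0$. The
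right side of \eqref{identity} is then $\mathrm{sign}(Y)+\langle u_j,[Y]\rangle$, a contradiction. Thus
$u=1$. Since $\mathbf{L}$ determines the rational Pontryagin classes, the theorem follows.
\end{proof}

\noindent
\textit{Proof of Theorem \ref{absolute}.} The group $H$ is iterated symmetric, by definition or by Lemma
\ref{iterated}. Passing to a finite cover, we may assume that it is connected. Fix $b$ and let $b'$ run
through $C_0\times\{o\}$. Along the resulting map $C_0\to\mathcal{P}$ the bundle $\cN_1$ is trivial and
$\cN_2$ is $N$.\qed

\subsection{Conditions on the roots}
We return to a measurable flag domain $D=G_0/L_0$ with a compact quotient $\Gamma\backslash D$. Let
$T\subset K_0\cap L_0$ be a maximal torus of $K_0$, with Lie algebra $\ft_0$ and Weyl group $W_K$. Put
$\fk_0'=[\fk_0,\fk_0]$ and $\ft_0'=\ft_0\cap\fk_0'$. We regard weights as real linear forms on $\ft_0$
and drop the index $0$ for complexifications. Let
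\[
P=\sum\beta^2 ,
\]
where the sum runs over the pairs $\pm\beta$ of non-zero weights of $\fs\cap\fl$, counted with
multiplicity. This is a positive semi-definite quadratic form on $\ft_0$.

If $G_0$ is of Hermitian type, let $\Phi$ be the set of roots of $\fs^+$ and $\Psi\subset\Phi$ the set
of roots of $\fs^+\cap\fl$. Every $\beta\in\Phi$ is of the form $\beta=\beta'+t$. Here $\beta'$ vanishes
on the center of $\fk_0$, and $t$ is a fixed form which vanishes on $\ft_0'$.

\begin{proposition}\label{roots}
\begin{enumerate}
\item[(i)] The restriction of $P$ to $\ft_0'$ is $W_K$-invariant.
\item[(ii)] If $G_0$ is of Hermitian type and $\sum_{\beta\in\Psi}\beta'\ne0$, then
$|\Psi|\ge\frac12|\Phi|$.
\end{enumerate}
\end{proposition}
\begin{proof}
Put $B=\Gamma\backslash\Omega$ and consider the $K_0/T$-bundle $\mathcal{F}=\Gamma\backslash G_0/T\to B$.
Polynomials on $\ft_0$ define real characteristic classes on $\mathcal{F}$. By the theorems of Borel and
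Leray--Hirsch, $H^*(\mathcal{F})$ is the free $H^*(B)$-module on the space of $W_K$-harmonic
polynomials, and $H^*(\mathcal{F}\times_B\mathcal{F})$ is its tensor square over $H^*(B)$. Hence a class
on $\mathcal{F}$ whose two pull-backs to $\mathcal{F}\times_B\mathcal{F}$ agree comes from $B$.

By Theorem \ref{relative} this applies to $p_1(\cN)$. The sum of $\cN$ and the bundle associated to
$\fs_0\cap\fl_0$ is the pull-back of $TB$. So the class of $P$ comes from $B$ as well. Write
\[
P=P_{inv}+2t\ell+P_{harm},
\]
with $P_{inv}$ invariant and $P_{harm}$ a harmonic quadratic form on $\ft_0'$. The middle term occurs only
in the Hermitian case, where $\ell=\sum_\Psi\beta'$. It follows that $P_{harm}=0$, which is (i). It also
follows that if $\ell\ne0$, then the class of $t$ in $H^2(B,\R)$ is zero.

To deduce (ii) we integrate the volume form over the cycles, as in \cite{KO} and \cite{Th}. Let
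$n=\dim_\C D$ and let $m=|\Phi|-|\Psi|$ be the complex codimension of $C_0$. The invariant
pseudo-K\"ahler form $\omega$ represents the characteristic class of an $L_0$-invariant linear form on
$\fl_0$, and $[\omega]^n\ne0$ on the compact manifold $\Gamma\backslash D$. This manifold is homotopy
equivalent to the $C_0$-bundle $\Gamma\backslash\fX\to B$. By Leray--Hirsch, $H^j(B)=0$ for $j>2m$, and
integration over the fiber is an isomorphism $H^{2n}(\Gamma\backslash\fX)\to H^{2m}(B)$.

The image of $[\omega]^n$ is thus a non-zero characteristic class of the $K_0$-bundle
$\Gamma\backslash G_0\to B$. It is represented by an invariant form on $\Omega$. The algebra of invariant
forms is the cohomology of the compact dual of $\Omega$, which has complex dimension $|\Phi|$, and $t$
corresponds to a non-zero multiple of its K\"ahler class. By the hard Lefschetz theorem every invariant
form of degree greater than $|\Phi|$ is divisible by $t$. Since $[t]=0$ on $B$, we conclude that
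$2m\le|\Phi|$.
\end{proof}

\section{The classification}
We now prove Theorem \ref{classification}. Assume that $L_0$ is non-compact and that $D$ has a compact
quotient. By (B), the center $\fz$ of $\fl_0$ lies in $\ft_0$. It is non-zero and $P$ vanishes on it.

\subsection{The center of $\fl_0$ meets $\fk_0'$}
Suppose that $\fz\cap\fk_0'\ne0$. This is automatic if $G_0$ is not of Hermitian type. By Proposition
\ref{roots}, the null space of $P|\ft_0'$ is a non-zero $W_K$-invariant subspace. It therefore contains
$\ft_0\cap\fk_1$ for some simple ideal $\fk_1$ of $\fk_0$. Thus the non-zero space $\fs\cap\fl$ lies in
the zero weight space of $\fk_1$ in $\fs$.

If $\fk_1=\fk_0$, then $\fs\cap\fl$ lies in the centralizer of $\ft$, which is a Cartan subalgebra of
$\fg$. So $\fs\cap\fl$ is abelian, hence central in the reductive algebra $\fl$. This contradicts (B).

Hence $\fk_0$ is not simple. By Cartan's list, the irreducible constituents of $\fs$ are then, up to
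duality, the following:
\begin{itemize}
\item tensor products of the standard representations, for $\mathfrak{su}(p,q)$,
$\mathfrak{so}(p,q)$ and $\mathfrak{sp}(p,q)$;
\item $S^2\C^n$ for $\mathfrak{sp}(2n,\R)$, and $\Lambda^2\C^n$ for $\mathfrak{so}^*(2n)$;
\item minuscule representations of dimensions $16$ and $27$, for $E_{6(-14)}$ and $E_{7(-25)}$;
\item $\C^2\otimes U$ with $U$ irreducible and symplectic, for the exceptional algebras of quaternionic
type.
\end{itemize}
A simple ideal has a zero weight only when $\fg_0\cong\mathfrak{so}(2k+1,q)$ and
$\fk_1=\mathfrak{so}(2k+1)$, $k\ge1$. This includes $\mathfrak{sp}(4,\R)\cong\mathfrak{so}(3,2)$. The
zero weight space in $\fs_0=\R^{2k+1}\otimes\R^q$ is $e_0\otimes\R^q$, where $e_0$ spans the line fixed by $T$.

The centralizer of a torus in $SO_0(2k+1,q)$ has the form $\prod U(a_i,b_i)\times SO_0(p',q')$, with $p'$
odd and $q-q'$ even. The condition $0\ne\fs_0\cap\fl_0\subset e_0\otimes\R^q$ gives $a_ib_i=0$, $p'=1$
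and $q'\ge1$. By (B), in fact $q'\ge2$. In the standard coordinates on the torus of $SO(q)$ we have
$P=y_1^2+\dots+y_{[q'/2]}^2$. For $q\ge3$ the invariance of $P$ forces $q'=q$, and for $q=2$ this is
clear. So $L_0$ is as in (3).

It remains to prove the divisibility. The group $L_0$ is cocompact in the symmetric subgroup
$H=G_0\cap(O(2k)\times O(1,q))$. Hence $\Gamma$ acts properly and cocompactly on $G_0/H$. The base cycle
of this space is $\PP_{2k}(\R)$. Its normal bundle is $q$ times the orthogonal complement of the
tautological line bundle $\eta$. By Corollary \ref{spherical}, $q\eta$ is stably fiber-homotopically
trivial. By the theorem of Adams (\cite{Ad}), this happens only if $2^{\varphi(2k)}$ divides $q$.

\subsection{The remaining Hermitian cases}
Now suppose that $\fz\cap\fk_0'=0$. Then $G_0$ is of Hermitian type and $\fz=\R\zeta$ with
$t(\zeta)=1$. In particular, $\fl$ is a maximal Levi subalgebra. For $\beta\in\Psi$ we have
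$\beta'(\zeta)=-1$. So Proposition \ref{roots}(ii) applies, and
\begin{equation}\label{half}
|\Psi|\ge\tfrac12|\Phi| .
\end{equation}
By (A), the real rank of $L_0$ is smaller than that of $G_0$. In particular the latter is at least two.

\subsubsection{Real rank two}
Here the only non-compact simple ideal of $\fl_0$ is $\mathfrak{su}(1,j)$, with
$j=|\Psi|\le\mathrm{rank}\,\fg-1$. The possibilities for $\fg_0$ are:
\[
\begin{array}{c|cccc}
\fg_0&\mathfrak{su}(2,q)&\mathfrak{so}(2,q)&\mathfrak{so}^*(10)&E_{6(-14)}\\ \hline
|\Phi|&2q&q&10&16\\
\mathrm{rank}\,\fg-1&q&[q/2]&4&5
\end{array}
\]
The last two violate \eqref{half}. For $\mathfrak{so}(2,q)$ we find $q=2j$ and $L_0=U(1,j)$, which is
case (2). For $\mathfrak{su}(2,q)$ we find $j=q$ and $L_0=U(1,q)$. Then $C_0=\PP_1(\C)$ and
$w_2(N)=qh \bmod 2$. By Corollary \ref{spherical}, $q$ is even. This is case (1).

\subsubsection{Real rank at least three}
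We show that none of these algebras occurs. Let $(e_i)$ and $(f_i)$ denote standard bases of the
diagonal tori of the unitary groups involved.

\medskip\noindent
\textit{The case $\mathfrak{su}(p,q)$, $p,q\ge3$.} Here $L_0=S(U(p_1,q_1)\times U(p_2,q_2))$. The
tori of $SU(p)$ and $SU(q)$ are orthogonal for every $W_K$-invariant form. If all of $p_1,p_2,q_1,q_2$
were positive, we could take $i,k$ in the first block and $j,l$ in the second. The polarization of $P$
would then have the value $-2$ on the pair $e_i-e_j$, $f_k-f_l$. So we may assume that $q_2=0$, and then
$p_1,p_2>0$. Now $P(e_i-e_j)$ equals $2q$, $q$ or $0$ according as two, one or none of the indices lie in
the first block. Since $p\ge3$, two different values occur. This contradicts the invariance of $P$.

\medskip\noindent
\textit{The case $\mathfrak{sp}(2n,\R)$, $n\ge3$.} Here $L_0=Sp(2m,\R)\times U(a,b)$ with $m+a+b=n$,
$a\ge b$ and $a\ge1$. If $m=0$, then $|\Psi|=ab\le n^2/4<\frac12|\Phi|$. So $m\ge1$. Divide the indices
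into blocks $M$, $A$, $B$ of sizes $m$, $a$, $b$. The value $P(e_i-e_j)$ depends only on the blocks
containing $i$ and $j$:
\[
\begin{array}{ccccc}
MM&MA&AA&AB&BB\\ \hline
2m+4&m+3+b&2b&a+b-2&2a
\end{array}
\]
All entries which occur must be equal. If $a\ge2$, then $MA$ and $AA$ give $b=m+3$. Then $AA$ and $BB$
give $a=b$, and $AB$ differs from them. If $a=b=1$, then $AB$ and $MA$ differ. If $a=1$ and $b=0$, then
$m\ge2$, and $MM$ and $MA$ differ.

\medskip\noindent
\textit{The cases $\mathfrak{so}^*(2n)$, $n\ge6$, and $E_{7(-25)}$.} Here $\fk_0'$ is simple and all the
$\beta'$ have the same length. The invariant forms $\sum_\Psi\beta'^2$ and $\sum_\Phi\beta'^2$ are
proportional, and their traces show that the ratio is $|\Psi|/|\Phi|$. Evaluating at $\zeta$, we see that
$\beta'(\zeta)^2$ has mean value $1$ on $\Phi$, and hence on $\Phi\setminus\Psi$. Since
$\sum_\Phi\beta'=0$, the mean value of $\beta'(\zeta)$ on $\Phi\setminus\Psi$ is
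$|\Psi|/(|\Phi|-|\Psi|)$. By \eqref{half} this is at least $1$. The Cauchy--Schwarz inequality now shows
that $\beta'(\zeta)$ takes only the values $\pm1$ on $\Phi$, each equally often.

For $E_{7(-25)}$ this is impossible, because $|\Phi|=27$. For $\mathfrak{so}^*(2n)$ the roots in $\Phi$
are $x_i+x_j$, $i<j$. They take exactly two values at $\zeta$ only if all coordinates of $\zeta$ but one
are equal. The multiplicities are then $n-1$ and $\binom{n-1}{2}$, and these differ for $n\ge6$.

\medskip\noindent
This completes the proof of Theorem \ref{classification}.\qed

\subsection{$SU(p,q)$-orbits in projective space}
\textit{Proof of Corollary \ref{balls}.} For $p=1$, and for $p=2$ with $q$ even, torsion free uniform
lattices in $SU(1,q)$ and in $Sp(1,q/2)$, respectively, give compact manifolds covered by $D_{p,q}$.

Conversely, let $p\ge2$. We recall why all holomorphic automorphisms of $D_{p,q}$ lie in $PU(p,q)$. The
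domain is simply connected, so $\mathcal{O}(1)$ is the only $(p+q)$-th root of its anticanonical bundle.
It is therefore preserved by every automorphism. Expand a section of $\mathcal{O}(1)$ along $C_0$ in
powers of the $q$ negative coordinates. The coefficients of order $j$ are sections of $\mathcal{O}(1-j)$
on $\PP_{p-1}(\C)$ and vanish for $j\ge2$. Hence all sections are linear forms, and every automorphism is
a projective transformation preserving $D_{p,q}$.

Thus a compact complex manifold covered by $D_{p,q}$ is a compact quotient in our sense. For $p\ge3$ we
have $p_1(N)=qh^2\ne0$, contrary to Theorem \ref{absolute}. For $p=2$, Corollary \ref{spherical} gives
$w_2(N)=0$, so $q$ is even.\qed

\bigskip\noindent
\textbf{Remark.} The flag domain $Sp(p,q)/(U(1)\times Sp(p-1,q))$ fibers with compact fibers over the
quaternionic space form $Sp(p,q)/(Sp(1)\times Sp(p-1,q))$. By Theorem \ref{classification} the latter
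has no compact quotient for any $p\ge2$ and $q\ge1$.

\end{document}
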